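\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\N}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\Ein}{E^{\mathrm{in}}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}

\title{Heat Generation by Plasmonic Clusters:\\
{\Large Corrected Effective Models with Short Proofs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cao, Mukherjee and Sini stated two effective models for the temperature produced by $M$ resonant nanoparticles of size $\delta$ and absorption of order $\delta^h$. Both of their theorems are false as stated, and we give counterexamples. We prove corrected versions, in a larger range of parameters and with the same or a better remainder.
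\begin{enumerate}
\item For arbitrary positions, the temperature away from the cluster is that of $M$ point sources, up to $O(M\delta^{4-h})$. Their strengths are computed from a finite system of Foldy--Lax type. No Volterra system is needed.
\item For a periodic cluster of critical density, the temperature is approximated by the solution of the background heat equation whose source is the Joule heat of an effective Maxwell medium. The error is $O(\delta^{(3-h)/3})$, against the announced $O(\delta^{2(3-h)/7})$.
\end{enumerate}
The proofs rest on the sign of the imaginary part of the Maxwell volume operator and on one test function for the heat equation. They use no heat layer potentials, no spectral decomposition of the particles and no smallness condition on the interactions.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation}

A metallic nanoparticle lit near a plasmonic resonance absorbs a power much larger than its volume would suggest, and releases it as heat. The resulting temperature was analysed for a single particle in \cite{ARR,MS}. In the physics literature, a cluster is usually treated by adding up point sources; see \cite{Baffou,NV}.

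Cao, Mukherjee and Sini \cite{CMS} studied clusters starting from the coupled Maxwell and heat equations. They stated a discrete model \cite[Theorem 1.1]{CMS} and a continuous one \cite[Theorem 1.2]{CMS}. The discrete model is restated, and applied to feedback control, in \cite{MRS}. We know of no proof other than the one given in \cite{CMS}.

Our aim is a simpler proof of these results. This cannot be achieved literally, because the statements need three corrections.
\begin{enumerate}
\item The leading term of the discrete model has the wrong sign.
\item The thermal coupling of strength $\gamma_p|D_j|$, where $\gamma_p$ is the conductivity of the particles, is not present in the true solution. This coupling produces the Volterra system of the discrete model and the additional heat capacity of the continuous one.
\item The quasi-static polarization matrix is not accurate enough for the announced remainder. It must be replaced by the polarization matrix at the actual frequency.
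\end{enumerate}
Section \ref{sec:counter} shows that each correction is necessary. Sections \ref{sec:discrete} and \ref{sec:cont} prove the corrected theorems. No result of \cite{CMS} is used.

\subsection{The Models and the Asymptotic Regimes}

\subsubsection{The Models}

Let $D=\bigcup_{i=1}^M D_i$ with $D_i=z_i+\delta B_i$. The $B_i$ are $C^2$ domains contained in the unit ball, and the $z_i$ lie in a fixed bounded set. Outside $D$, the heat capacity $c$, the conductivity $\gamma$ and the permittivity $\varepsilon$ are fixed positive constants $c_m,\gamma_m,\varepsilon_m$. In $D_i$ they are constants $c_p,\gamma_p,\varepsilon_p$, of which the first two may depend on $i$. We set
\[
k_m=k\sqrt{\varepsilon_m},\qquad \kappa_m=\frac{c_m}{\gamma_m},\qquad
\eta=\frac{\varepsilon_p}{\varepsilon_m}-1,\qquad \mu=-\Im\frac1\eta=\frac{\Im\eta}{|\eta|^2}.
\]
Given a plane wave $\Ein$ of unit amplitude and wave number $k_m$, the electric field solves
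\begin{equation}\label{maxwell}
\curl\curl E-k^2\varepsilon E=0\quad\text{in }\R^3,\qquad E-\Ein\ \text{outgoing}.
\end{equation}
The temperature solves, in the weak sense,\footnote{Thus $u$ and $\gamma\partial_\nu u$ are continuous across $\partial D$. The flux condition displayed in \cite{CMS} has $\gamma^{-1}$ in place of $\gamma$. We read this as a misprint: the derivation there starts from the divergence form, and \cite{MRS} has the usual condition.}
\begin{equation}\label{heat}
c\,\partial_tu-\nabla\cdot(\gamma\nabla u)=q(x)f(t)\quad\text{in }\R^3\times(0,T),\qquad u(\cdot,0)=0,\qquad
q=\frac{k}{2\pi}\Im(\varepsilon)|E|^2 .
\end{equation}

\subsubsection{The Asymptotic Regimes}

Let $d\le1$ be a lower bound for the distances $d_{ij}=|z_i-z_j|$, $i\ne j$. Throughout, $\delta$ is sufficiently small and
\begin{equation}\label{regime}
k\sim1,\quad |\eta|\sim1,\quad \Im\varepsilon_p\sim\delta^h,\quad \tfrac32<h\le2,\quad
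\delta^{3-h}\lesssim d^3,\quad c_p\sim1,\quad \gamma_p\gtrsim1 .
\end{equation}
This contains the regime of \cite{CMS}, where $\frac95<h<2$, $\gamma_p\sim\delta^{-\beta}$ with $\beta>0$, and $k$ is within $O(\delta^h)$ of a resonance. The density condition $\delta^{3-h}\lesssim d^3$ is required there too, both for the a priori estimates and for the invertibility of the Foldy--Lax system. From \eqref{regime} and a count of the points in concentric shells, we get
\begin{equation}\label{count}
\mu\sim\delta^h,\qquad \frac\delta d\lesssim\delta^{h/3},\qquad M\delta^3\lesssim\delta^h,\qquad
\sum_{j\ne i}d_{ij}^{-a}\lesssim d^{-a}\quad(a>3).
\end{equation}
Implied constants may depend on $T$, on the fixed data and on the distance $\rho$ to the observation point. They never depend on $\delta$, $M$ or an upper bound for $\gamma_p$.

\subsection{Function Spaces and Preliminaries}

For $\sigma_0>0$, the space $H^r_{0,\sigma_0}(0,T;X)$ consists of the restrictions to $(0,T)$ of causal $X$-valued distributions $v$ for which $|s|^r\|\hat v(s)\|_X$ is square integrable on $\Re s=\sigma_0$. Here $\hat v$ is the Laplace transform. Unlabelled norms are $L^2$ norms or the associated operator norms, and $\chi_S$ is the indicator function of $S$. We write $\langle U,V\rangle=\int U\cdot\overline V$ and $(U,V)=\int U\cdot V$. The word \emph{symmetric} refers to the second pairing. For an operator $A$, we put $\Im A=(A-A^*)/2i$.

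We use three classical facts.
\begin{enumerate}
\item[(F1)] \emph{Lax--Milgram lemma.} If $A$ is bounded and $\Im A\le-a<0$, then $A$ is invertible and $\|A^{-1}\|\le1/a$.

\item[(F2)] \emph{Nash's estimate} \cite{Nash}, \cite[Chapter 2]{Davies}. Let $c\sim1$ and $\gamma\gtrsim1$ be bounded measurable functions on $\R^3$. Let $\cH=-c^{-1}\nabla\cdot\gamma\nabla$, which is self-adjoint in $L^2(c\,dx)$. Then $e^{-t\cH}$ preserves positivity, is a contraction on every $L^p(c\,dx)$, and satisfies
\[
\|e^{-t\cH}\|_{L^p\to L^{p'}}\le Ct^{-\frac32(\frac1p-\frac1{p'})},\qquad 1\le p\le p'\le\infty .
\]
The constant does not depend on $\sup\gamma$. Indeed, the energy identity and Nash's inequality $\|v\|^{10/3}\lesssim\|\nabla v\|^2\|v\|_{L^1}^{4/3}$ give the case $(p,p')=(1,2)$ using only $\inf\gamma$. Duality and interpolation give the other cases.

\item[(F3)] \emph{Regularity for transmission problems} \cite[Theorem 4.20]{McLean}. Let $\cO$ be a bounded $C^2$ open set whose closure lies in a ball $\mathcal B$. Let $\mathsf a$ be a complex matrix function, constant in $\cO$ and outside $\cO$, with $\Re(\bar\xi\cdot\mathsf a\xi)\ge\frac12|\xi|^2$. If $v\in H^1(\mathcal B)$ solves $-\nabla\cdot(\mathsf a\nabla v)=g+\nabla\cdot(\chi_\cO F)$, then
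\[
\|v\|_{H^2(\cO)}\le C\big(\|v\|_{H^1(\mathcal B)}+\|g\|_{L^2(\mathcal B)}+\|F\|_{H^1(\cO)}\big),
\]
where $C$ depends only on $\cO$, $\mathcal B$ and a bound for $|\mathsf a|$.
\end{enumerate}

Let $\N$ be convolution with $G(x)=e^{ik_m|x|}/(4\pi|x|)$, and let $\T=(k_m^2+\nabla\nabla\cdot)\N$. Off the diagonal, the kernel of $\T$ is the dyadic Green function $\Upsilon=k_m^2G\,I+\operatorname{Hess}G$. The subscript $0$ refers to $k_m=0$; thus $\T_0$ is the Fourier multiplier $-\xi\otimes\xi/|\xi|^2$. On bounded sets,
\begin{equation}\label{kernel}
|\nabla^j\Upsilon|\lesssim|x|^{-3-j},\qquad
\Upsilon-\Upsilon_0=\frac{k_m^2}{8\pi|x|}\Big(I+\frac{x\otimes x}{|x|^2}\Big)+O(1),\qquad
|\nabla(\Upsilon-\Upsilon_0)|\lesssim|x|^{-2}.
\end{equation}
Fields on a bounded set $\cO$ are extended by zero, and $\T$ is then a bounded symmetric operator on $L^2(\cO)$. Since $\Im G(x)=\frac{k_m}{16\pi^2}\int_{\mathbb S^2}e^{ik_m\theta\cdot x}d\theta$, we have
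\begin{equation}\label{sign}
0\le\Im\langle\T P,P\rangle=\frac{k_m^3}{16\pi^2}\int_{\mathbb S^2}\Big|\theta\times\int e^{-ik_m\theta\cdot x}P(x)\,dx\Big|^2d\theta\lesssim\|P\|_{L^1}^2 .
\end{equation}
A scattering problem with permittivity $\varepsilon_m(I+\chi_\cO A)$ is equivalent to the Lippmann--Schwinger equation $E-\T AE=\Ein$ in $\cO$; see \cite{Kirsch}. In particular, $P=\eta E|_D$ solves
\begin{equation}\label{LS}
(\eta^{-1}-\T)P=\Ein\quad\text{in }D,\qquad\text{and}\qquad q=\frac{k\varepsilon_m}{2\pi}\,\mu|P|^2 .
\end{equation}

\subsection{Statement of the Results}

\subsubsection{The Discrete Model: Theorem \ref{th1}}

Let $\Phi(x,t)=(\kappa_m/4\pi t)^{3/2}e^{-\kappa_m|x|^2/4t}$, and let
\[
\Psi(x,t)=\frac1{c_m}\int_0^t\Phi(x,t-\tau)f(\tau)\,d\tau
\]
be the temperature of a unit point source in the background. By (F1) and \eqref{sign}, the operator $\eta^{-1}-\T$ has an inverse $R_i$ on $L^2(D_i)$. The polarization matrix of $D_i$ is defined by
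\begin{equation}\label{pol}
\cP_{D_i}v=\int_{D_i}R_iv\,dx,\qquad v\in\mathbb C^3 .
\end{equation}

For $n\in\{0,1\}$ and $i\neq j$, let $\Upsilon^n_{ij}(x,y)$ be the Taylor polynomial of degree $n$ of $\Upsilon(x-y)$ at $(z_i,z_j)$. We look for vector polynomials $Q_1,\dots,Q_M$ of degree at most $n$ such that
\begin{equation}\label{FLn}
Q_i(x)-\sum_{j\ne i}\int_{D_j}\Upsilon^n_{ij}(x,y)\,(R_jQ_j)(y)\,dy=\Ein(z_i),
\end{equation}
and we set
\begin{equation}\label{sigma}
\sigma_i=\frac{k\varepsilon_m}{2\pi}\Im\int_{D_i}\overline{Q_i}\cdot R_iQ_i\,dx .
\end{equation}
For $n=1$ there are twelve unknowns per particle. For $n=0$ there are three, and we obtain the Foldy--Lax system
\begin{equation}\label{FL}
Q_i-\sum_{j\ne i}\Upsilon(z_i-z_j)\cP_{D_j}Q_j=\Ein(z_i),\qquad
\sigma_i=\frac{k\varepsilon_m}{2\pi}\Im\big(\overline{Q_i}\cdot\cP_{D_i}Q_i\big).
\end{equation}

\begin{theorem}\label{th1}
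Assume \eqref{regime}. Problems \eqref{maxwell} and \eqref{heat} are uniquely solvable, and $u\in H^r_{0,\sigma_0}(0,T;H^1(\R^3))$ whenever $f\in H^{r-1/2}_{0,\sigma_0}(0,T)$. The system \eqref{FLn} is uniquely solvable for $n=0,1$. If $f\in L^1(0,T)$ and $\rho>0$, then
\begin{equation}\label{exp1}
u(x,t)=\sum_{i=1}^M\sigma_i\Psi(x-z_i,t)+
\begin{cases}
O(M\delta^{4-h}), & n=1,\\[2pt]
O\big(M\delta^{4-h}(1+\delta^{3-h}d^{-4})\big), & n=0,
\end{cases}
\end{equation}
uniformly for $0<t<T$ and $\min_i|x-z_i|\ge\rho$.
\end{theorem}

\subsubsection{The Continuous Model: Theorem \ref{th2}}

\noindent\textbf{Assumption 1.} Let $\Omega$ be a bounded $C^2$ domain. Let $\Lambda$ be a lattice whose cell $Y$ is a parallelepiped of volume one with $0$ in its interior. The $z_i$ are those points of a translate of $d\Lambda$ for which $\Omega_i=z_i+dY$ is contained in $\Omega$. All the particles have the same shape $B$, and $d^3\sim\delta^{3-h}$.

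\medskip
Here $d$ is the period. It is comparable to the minimal distance, which is all that matters in \eqref{regime}. For $\lambda\in\Lambda$, define matrices $\mathsf t(\lambda)$, $\mathsf r(\lambda)$ and $L$ by
\begin{equation}\label{L}
\mathsf t(\lambda)v=\int_Y\T_0[\chi_{\lambda+Y}v]\,dx,\qquad
\mathsf r(\lambda)=\begin{cases}\mathsf t(\lambda)-\Upsilon_0(\lambda),&\lambda\neq0,\\ \mathsf t(0),&\lambda=0,\end{cases}
\qquad L=-\sum_{\lambda\in\Lambda}\mathsf r(\lambda).
\end{equation}
We shall see that the series converges, and that $L=\frac13I$ for the cubic lattice. Finally, set
\begin{equation}\label{A}
\cP_B=d^{-3}\cP_{D_1},\qquad \cA=(\cP_B^{-1}-L)^{-1},\qquad
\varepsilon_{\mathrm{ef}}=\varepsilon_m(I+\chi_\Omega\cA).
\end{equation}

\begin{theorem}\label{th2}
Assume \eqref{regime} and Assumption 1, and let $f\in L^1(0,T)$. The matrix $\cA$ is well defined and uniformly bounded, and the problem
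\begin{equation}\label{effmax}
\curl\curl E_f-k^2\varepsilon_{\mathrm{ef}}E_f=0\quad\text{in }\R^3,\qquad E_f-\Ein\ \text{outgoing},
\end{equation}
has a unique solution. Let $W$ be the finite-energy solution of
\begin{equation}\label{effheat}
c_m\partial_tW-\gamma_m\Delta W=\frac k{2\pi}\,f(t)\,\overline{E_f}\cdot\Im(\varepsilon_{\mathrm{ef}})E_f\quad\text{in }\R^3\times(0,T),\qquad W(\cdot,0)=0 .
\end{equation}
Then, uniformly for $0<t<T$ and $\dist(x,\Omega)\ge\rho>0$,
\[
u(x,t)-W(x,t)=O(d)=O\big(\delta^{(3-h)/3}\big).
\]
\end{theorem}

\subsection{Discussion of the Results}

We first compare the statements with those of \cite{CMS}.
\begin{enumerate}
\item Theorem \ref{th1} has the announced remainder $O(M\delta^{4-h})$ in the whole regime. The dipole system \eqref{FL} attains it when $d^4\gtrsim\delta^{3-h}$. For denser clusters we obtain it only with $n=1$. The additional term for $n=0$ also occurs in the Foldy--Lax lemma of \cite{CMS}, but is not carried into the theorem there.
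\item Theorem \ref{th2} improves the exponent $\frac27(3-h)$ to $\frac13(3-h)$, and does not need the relation $h=\beta$. The matrix $\cA$ depends on $\delta$, through \eqref{pol}.
\item Neither of the two smallness conditions of \cite{CMS} is needed, and the expansions hold for integrable $f$. The resonance condition serves only to make the leading term as large as $M\delta^{3-h}$.
\item The reason why $\gamma_p$ drops out is the heat balance of one particle,
\[
\gamma_p\int_{\partial D_i}\partial_\nu u|_-=c_p\int_{D_i}\partial_tu-f(t)\int_{D_i}q .
\]
A particle stores heat in proportion to $c_p|D_i|$, however well it conducts. When the coupling of \cite{CMS} is weak enough, the Volterra system can be kept at no cost; see Section \ref{sec:volterra}.
\end{enumerate}

The proofs combine known ideas. The models, the scalings and the route through a Foldy--Lax system come from \cite{CMS}, where a matrix like \eqref{pol} appears as an intermediate step. Our test function uses the usual corrector for a small inclusion. For estimates of such expansions that are uniform in the conductivity, in the stationary case, see Nguyen and Vogelius \cite{NgV}. Inequality \eqref{sign} is the positivity of the radiated power.

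On a lattice, \eqref{FL} is the discrete dipole approximation of Purcell and Pennypacker \cite{PP}, and \eqref{A} is the Clausius--Mossotti relation. The consistency of that scheme was studied in \cite{YMH}. Its quasi-static stability was proved through numerical ranges and Ewald summation by Costabel, Dauge and Nedaiasl \cite{CDN}. We also argue through the numerical range, but compare the lattice operator with cell averages of $\T$. The last step is the Aubin--Nitsche duality argument.

\section{Proof of Theorem \ref{th1}}\label{sec:discrete}

\subsection{Well-posedness and Regularity}

\begin{lemma}\label{lem:reg}
Let $\cO$ be a bounded $C^2$ open set, and let $A$ be an invertible constant matrix with $\Im A^{-1}\le-c_0<0$. Then $\T$ is bounded on $H^1(\cO)$, and $I-\T A$ is invertible on $L^2(\cO)$ and on $H^1(\cO)$. The bounds depend only on $\cO$ and $c_0$.
\end{lemma}

\begin{proof}
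By (F1) and \eqref{sign}, both $A$ and $(A^{-1}-\T)^{-1}$ have norm at most $1/c_0$. On $L^2(\cO)$ we therefore have the bounded inverse
\begin{equation}\label{inverse}
(I-\T A)^{-1}=I+\T(A^{-1}-\T)^{-1}.
\end{equation}
For $P\in L^2(\cO)$, put $v=\nabla\cdot\N P$. Then $\N P\in H^2_{\mathrm{loc}}$, $v\in H^1_{\mathrm{loc}}$, and
\[
\T P=k_m^2\N P+\nabla v,\qquad -\Delta v=k_m^2v+\nabla\cdot(\chi_\cO P).
\]
Thus (F3) with $\mathsf a=I$ shows that $\T$ is bounded on $H^1(\cO)$.

Now let $U-\T AU=g\in H^1(\cO)$ and $P=AU$. Then $P=F+A\nabla v$ with $F=A(g+k_m^2\N P)\in H^1(\cO)$, so that
\[
-\nabla\cdot\big((I+\chi_\cO A)\nabla v\big)=k_m^2v+\nabla\cdot(\chi_\cO F).
\]
The hypothesis on $A$ means that $\Im(\bar\xi\cdot A\xi)\ge c_0|A\xi|^2$. Hence
\[
\Re\Big[\Big(1-\frac i{2c_0}\Big)\bar\xi\cdot(I+A)\xi\Big]\ge|\xi|^2-|\xi||A\xi|+\tfrac12|A\xi|^2\ge\tfrac12|\xi|^2 .
\]
After multiplication by $1-i/(2c_0)$, the equation satisfies the hypotheses of (F3). This bounds $v$ in $H^2(\cO)$, and hence $U=g+\T P$ in $H^1(\cO)$.
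\end{proof}

For fixed $\delta$, take $\cO=D$ and $A=\eta I$. The lemma shows that \eqref{maxwell} has a unique solution and that $E\in H^1(D)\subset L^4(D)$. Thus $q\in L^2$; no bound on this norm will be needed. The unique solution of \eqref{heat} is
\begin{equation}\label{duhamel}
u(t)=\int_0^te^{-(t-\tau)\cH}(q/c)\,f(\tau)\,d\tau,\qquad\text{that is,}\qquad
\hat u(s)=\hat f(s)(s+\cH)^{-1}(q/c).
\end{equation}
For $\Re s=\sigma_0$ and $\xi\ge0$ we have $|s+\xi|\ge\max(|s|,\sigma_0+\xi)$, so that $(1+\xi)^{1/2}|s+\xi|^{-1}\lesssim|s|^{-1/2}$. The spectral theorem gives $\|\hat u(s)\|_{H^1}\lesssim|s|^{-1/2}|\hat f(s)|\,\|q\|$, which is the regularity stated in Theorem \ref{th1}.

\subsection{The Point-Source Approximation for the Parabolic Problem}

Fix $\vartheta\in C_c^\infty(\{|y|<2\})$ with $\vartheta=1$ for $|y|\le1$. Let $\gamma_i$ equal $\gamma_p$ in $B_i$ and $\gamma_m$ elsewhere.

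\begin{lemma}\label{lem:corr}
There is a vector field $\phi_i\in H^1_{\mathrm{loc}}(\R^3)$ such that, componentwise, $\nabla\cdot(\gamma_i\nabla\phi_i)=\gamma_m\Delta(y\vartheta(y))$, and
\[
\|\phi_i\|_{L^\infty}\lesssim1,\qquad |y|^2|\phi_i(y)|+|y|^3|\nabla\phi_i(y)|\lesssim1\quad\text{for }|y|\ge3 .
\]
\end{lemma}

\begin{proof}
Let $g=\gamma_m\Delta(y\vartheta)$ and $\cH_i=-\nabla\cdot\gamma_i\nabla$. By (F2) and the spectral theorem,
\[
\|e^{-t\cH_i}g\|_{L^\infty\cap L^6}\lesssim(1+t)^{-5/4},\qquad
\|\nabla e^{-t\cH_i}g\|\lesssim t^{-1/2}(1+t)^{-3/4}.
\]
So $\phi_i=-\int_0^\infty e^{-t\cH_i}g\,dt$ solves the equation and is uniformly bounded in $L^\infty\cap L^6$. It is harmonic for $|y|>2$, and its flux through large spheres vanishes because $\int g=0$. Its expansion in exterior spherical harmonics therefore starts at order $|y|^{-2}$. The uniform bound on $\phi_i$ then gives the decay estimates.
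\end{proof}

\begin{proposition}\label{prop:heat}
Let $u$ be given by \eqref{duhamel}, with any $q\in L^2(D)$, and let $J_i=\int_{D_i}q$. If $0<t<T$ and $\min_i|x_0-z_i|\ge\rho$, then
\[
\Big|u(x_0,t)-\sum_iJ_i\Psi(x_0-z_i,t)\Big|\lesssim\delta\,\|q\|_{L^1}\|f\|_{L^1}.
\]
\end{proposition}

\begin{proof}
We may assume $\rho\le1$. Let $\varphi\ge0$ be smooth, of integral one, and supported in $\{|x-x_0|<\rho/4\}$. Let $\psi(\cdot,t)=\Phi(\cdot,t)*\varphi$, so that $c_m\partial_t\psi=\gamma_m\Delta\psi$. Put $\ell=\rho d/8$; then $\ell\ge3\delta$ for small $\delta$. The balls $\{|x-z_i|<2\ell\}$ are disjoint. On them, $\varphi$ vanishes and all derivatives of $\psi$ are bounded independently of $\varphi$. With $y_i=(x-z_i)/\delta$, define
\[
Z=\underbrace{\psi-\sum_i\vartheta(y_i)\big(\psi-\psi(z_i,t)\big)}_{Z_0}
+\delta\sum_i\vartheta\Big(\frac{x-z_i}\ell\Big)\,\phi_i(y_i)\cdot\nabla\psi(z_i,t).
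\]
Then $Z(\cdot,0)=\varphi$, and both $Z-\psi$ and $\partial_t(Z-\psi)$ are $O(\delta)$.

The function $Z_0$ is constant in $x$ on each particle, so $\nabla\cdot(\gamma\nabla Z_0)=\gamma_m\Delta Z_0$. For the second sum we use Lemma \ref{lem:corr}. The terms in which a derivative falls on the outer cut-off are $O(\delta^3\ell^{-4})$. We obtain
\[
\nabla\cdot(\gamma\nabla Z)=\gamma_m\Delta\psi-\gamma_m\sum_i\Delta\Big[\vartheta(y_i)\big(\psi-\psi(z_i,t)-(x-z_i)\cdot\nabla\psi(z_i,t)\big)\Big]+O(\delta^3d^{-4}).
\]
By Taylor's formula, the sum is bounded. It is supported in $N=\bigcup_i\{|x-z_i|\le2\delta\}$, which also contains the support of $c-c_m$. Moreover, $\delta^3d^{-4}\lesssim\delta^{4h/3-1}\le\delta$. Hence the residual
\[
g=c\,\partial_tZ-\nabla\cdot(\gamma\nabla Z)
\]
is supported in a fixed bounded set and satisfies $|g|\lesssim\chi_N+\delta$. Since $|N|\lesssim M\delta^3\lesssim\delta^h$, we have $\|g(\cdot,t)\|_{L^h}\lesssim\delta$. Duhamel's formula, (F2) and $h>\frac32$ now give
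\[
\|Z(\cdot,t)-e^{-t\cH}\varphi\|_{L^\infty}\lesssim\delta\int_0^t(t-\tau)^{-\frac3{2h}}d\tau\lesssim\delta .
\]
In particular, $e^{-t\cH}\varphi=\psi(z_i,t)+O(\delta)$ on $D_i$. As $\cH$ is self-adjoint in $L^2(c\,dx)$, \eqref{duhamel} yields
\begin{align*}
c_m\int u(x,t)\varphi(x)\,dx&=\int_0^tf(\tau)\int_Dq\;e^{-(t-\tau)\cH}\varphi\,dx\,d\tau\\
&=\sum_iJ_i\int_0^tf(\tau)\psi(z_i,t-\tau)\,d\tau+O\big(\delta\|q\|_{L^1}\|f\|_{L^1}\big).
\end{align*}
The function $u$ is continuous near $x_0$, where it solves the homogeneous heat equation. It remains to let $\varphi$ tend to the Dirac mass at $x_0$.
\end{proof}

\subsection{The Algebraic System for the Electromagnetic Problem}

\begin{proposition}\label{prop:FL}
Let $q$ be as in \eqref{heat}, let $J_i=\int_{D_i}q$, and let $\epsilon_n=\delta^{-h}(\delta/d)^{4+n}$. For $n=0,1$, the system \eqref{FLn} has a unique solution, and
\[
\|q\|_{L^1}\lesssim M\delta^{3-h},\qquad \sum_i|J_i-\sigma_i|\lesssim M\delta^{3-h}(\delta+\epsilon_n).
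\]
\end{proposition}

\begin{proof}
By \eqref{sign}, $\Im(\eta^{-1}-\T)\le-\mu$ on $L^2(D)$. So \eqref{LS} and (F1) give $\|P\|\le\mu^{-1}|D|^{1/2}$, which is the first estimate.

Let $\T^{(n)}$ be the operator obtained from $\T$ by replacing its kernel on each $D_i\times D_j$, $i\ne j$, with $\Upsilon^n_{ij}$. By \eqref{kernel}, the kernel changes by $O(\delta^{n+1}d_{ij}^{-4-n})$. Schur's test and \eqref{count} give
\[
\|\T-\T^{(n)}\|\lesssim(\delta/d)^{4+n}\sim\mu\epsilon_n,\qquad \epsilon_n\lesssim\delta^{(n+1)h/3}.
\]
Hence $\Im(\eta^{-1}-\T^{(n)})\le-\mu/2$ for small $\delta$. There is thus a unique $P^n\in L^2(D)$ with $(\eta^{-1}-\T^{(n)})P^n=\Ein(z_i)$ on each $D_i$, and $\|P^n\|\le2\mu^{-1}|D|^{1/2}$. Write $P^n_i=P^n|_{D_i}$. The substitution $P_i^n=R_iQ_i$ turns this equation into \eqref{FLn}, which forces $Q_i$ to be a polynomial of degree at most $n$. This proves unique solvability. Subtracting the equations for $P$ and $P^n$, we get
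\[
\|P-P^n\|\lesssim\mu^{-1}\big(\mu\epsilon_n\|P^n\|+\delta|D|^{1/2}\big)\lesssim(\epsilon_n+\delta)\,\mu^{-1}|D|^{1/2}.
\]
Since $Q_i=(\eta^{-1}-\T)P^n_i$ on $D_i$, \eqref{sign} gives
\begin{equation}\label{optical}
\Im\int_{D_i}\overline{Q_i}\cdot R_iQ_i=\mu\|P^n_i\|^2+\Im\langle\T P^n_i,P^n_i\rangle=\big(\mu+O(\delta^3)\big)\|P_i^n\|^2 .
\end{equation}
Comparing with the formula for $q$ in \eqref{LS}, we conclude that
\[
\sum_i|J_i-\sigma_i|\lesssim\mu\|P-P^n\|\big(\|P\|+\|P^n\|\big)+\delta^3\|P^n\|^2
\lesssim M\delta^{3-h}\big(\epsilon_n+\delta+\delta^{3-h}\big).
\]
Finally, $\delta^{3-h}\le\delta$ because $h\le2$.
\end{proof}

\subsection{End of the Proof of Theorem \ref{th1}}

The function $\Psi(x,t)$ is bounded for $|x|\ge\rho$. Propositions \ref{prop:heat} and \ref{prop:FL} therefore give
\begin{equation}\label{both}
u(x,t)=\sum_i\sigma_i\Psi(x-z_i,t)+O\big(M\delta^{3-h}(\delta+\epsilon_n)\big).
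\end{equation}
Since $\epsilon_0=\delta^{4-h}d^{-4}$ and $\epsilon_1\lesssim\delta^{2h/3}\le\delta$, this is \eqref{exp1}.\qed

\section{Proof of Theorem \ref{th2}}\label{sec:cont}

\subsection{Solvability and Regularity of the Effective Problem}

By Plancherel's formula,
\[
\mathsf t(\lambda)=-\frac1{(2\pi)^3}\int_{\R^3}\frac{\xi\otimes\xi}{|\xi|^2}\,|\widehat{\chi_Y}(\xi)|^2\cos(\lambda\cdot\xi)\,d\xi .
\]
So $\mathsf r(\lambda)$ is real, symmetric and even in $\lambda$. For large $|\lambda|$,
\[
\mathsf r(\lambda)=\int_Y\int_Y\big(\Upsilon_0(\lambda+y-x)-\Upsilon_0(\lambda)\big)\,dx\,dy=O(|\lambda|^{-5}),
\]
because the linear Taylor term integrates to zero. Hence
\begin{equation}\label{moment}
\sum_{\lambda\in\Lambda}(1+|\lambda|)\,|\mathsf r(\lambda)|<\infty ,
\end{equation}
and $L$ is a real symmetric matrix. Its trace is $1$, since $\operatorname{tr}\mathsf r(0)=-1$ and the other terms are trace-free. For the cubic lattice, $L$ commutes with the symmetries of the cube, so $L=\frac13I$.

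The computation in \eqref{optical}, applied to a constant vector $v\neq0$, gives
\[
\Im(\bar v\cdot\cP_{D_1}v)\ge\mu\|R_1v\|^2>0,\qquad\text{while}\qquad |\cP_{D_1}v|^2\le|D_1|\,\|R_1v\|^2 .
\]
Thus $\cP_B$ is invertible and
\begin{equation}\label{diss}
\Im(\cP_B^{-1}-L)=\Im\cP_B^{-1}\le-\frac{\mu d^3}{|D_1|}\le-c_0,
\end{equation}
with $c_0>0$ independent of $\delta$. By (F1), $\cA$ exists and $|\cA|\le1/c_0$. It is symmetric, because $R_1$ is. Lemma \ref{lem:reg} now shows that \eqref{effmax} has a unique solution, and that
\begin{equation}\label{effLS}
(I-\T\cA)E_f=\Ein\quad\text{in }\Omega,\qquad \|E_f\|_{H^1(\Omega)}\lesssim1 .
\end{equation}

\subsection{Comparison of the Lattice and Volume Operators}

Let $\Pi$ be the orthogonal projection of $L^2(\Omega)$ onto the fields that are constant on each $\Omega_i$ and vanish elsewhere. Put $\Pi^\perp=I-\Pi$. On such fields, identified with their values $p_i$, let
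\[
(Kp)_i=d^3\sum_{j\ne i}\Upsilon(z_i-z_j)p_j .
\]
Define the symmetric operators $\T_d=(K-L)\Pi$ and $S=\T_d-\T$ on $L^2(\Omega)$.

\begin{lemma}\label{lem:lattice}
We have $\|\T_d\|\lesssim1$ and $\Im\T_d\ge-Cd$. For $U,V\in H^1(\Omega)$,
\[
\|SU\|\lesssim d^{1/2}\|U\|_{H^1},\qquad |(SU,V)|\lesssim d\,\|U\|_{H^1}\|V\|_{H^1}.
\]
\end{lemma}

\begin{proof}
Let $K_0$ be defined like $K$, with $\Upsilon_0$ in place of $\Upsilon$. For $x\in\Omega_i$ and $y\in\Omega_j$, \eqref{kernel} gives
\[
\big|(\Upsilon-\Upsilon_0)(x-y)-\chi_{\{i\ne j\}}(\Upsilon-\Upsilon_0)(z_i-z_j)\big|\lesssim d\,|x-y|^{-2}.
\]
For distant cells this follows from the gradient bound, and for $|x-y|\lesssim d$ each term is bounded separately. By Schur's test, $(K-K_0)\Pi=\Pi(\T-\T_0)\Pi+O(d)$ in operator norm.

By homogeneity, the $(i,j)$ entry of $\Pi\T_0\Pi-K_0\Pi$ is $\mathsf r((z_j-z_i)/d)$. Let $\nabla_\lambda U=U(\cdot+d\lambda)-U$ on $L^2(\R^3)$. From the definition of $L$ we obtain
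\begin{equation}\label{decomp}
\T_d=\Pi\T\Pi-\Pi\mathsf R\Pi+O(d),\qquad
\mathsf R=\sum_{\lambda}\mathsf r(\lambda)\nabla_\lambda=-\frac12\sum_\lambda\mathsf r(\lambda)\nabla_\lambda^*\nabla_\lambda ,
\end{equation}
where the last equality holds because $\mathsf r$ is even. The operator $\mathsf R$ is self-adjoint and uniformly bounded. With \eqref{sign}, this proves the first two claims.

For $U\in H^1(\Omega)$, the trace inequality bounds the integral of $|U|^2$ over $\{\dist(x,\partial\Omega)<s\}$ by $Cs\|U\|_{H^1}^2$. Away from such a layer we use Poincar\'e's inequality on the cells, or integrate $\nabla U$ along segments. This gives
\begin{equation}\label{half}
\|\Pi^\perp U\|\lesssim d^{1/2}\|U\|_{H^1},\qquad
\|\nabla_\lambda\Pi U\|\le\|\nabla_\lambda U\|+2\|\Pi^\perp U\|\lesssim(d|\lambda|)^{1/2}\|U\|_{H^1}\quad(\lambda\ne0).
\end{equation}
By \eqref{moment} and the two expressions for $\mathsf R$, the operator $\Pi\mathsf R\Pi$ satisfies both bounds claimed for $S$. So does
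\[
\Pi\T\Pi-\T=-\Pi^\perp\T-\T\Pi^\perp+\Pi^\perp\T\Pi^\perp .
\]
Indeed, $\T$ is symmetric and bounded on both $L^2(\Omega)$ and $H^1(\Omega)$. Thus \eqref{half} applies to $U$, $V$, $\T U$ and $\T V$, and in the bilinear estimate $\Pi^\perp$ can be placed on both factors. The lemma follows from \eqref{decomp}.
\end{proof}

\subsection{End of the Proof of Theorem \ref{th2}}

Let $Q$ solve \eqref{FL}. Set $p=\cP_BQ$ and $E_d=Q-Lp$, viewed as fields in the range of $\Pi$, so that $p=\cA E_d$. Let $\Ein_d$ be the field in that range with values $\Ein(z_i)$. Put $H=\Im\cA$, a real symmetric matrix. Since $L$ is real and symmetric, \eqref{FL} becomes
\begin{equation}\label{discLS}
(I-\T_d\cA)E_d=\Ein_d,\qquad
\sigma_i=\frac{k\varepsilon_m}{2\pi}\int_{\Omega_i}\overline{E_d}\cdot HE_d\,dx .
\end{equation}
By \eqref{diss} and Lemma \ref{lem:lattice}, $\Im(\cA^{-1}-\T_d)\le-c_0/2$ for small $\delta$. As in \eqref{inverse}, the inverse of $I-\T_d\cA$ is uniformly bounded.

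Let $e=E_d-E_f$. Subtracting \eqref{effLS} from \eqref{discLS}, we find
\[
(I-\T_d\cA)e=g,\qquad g=S\cA E_f+(\Ein_d-\Pi\Ein)-\Pi^\perp\Ein .
\]
The middle term of $g$ is $O(d)$ pointwise. Lemma \ref{lem:lattice} and \eqref{half} give $\|g\|\lesssim d^{1/2}$ and $|(g,V)|\lesssim d\|V\|_{H^1}$. In particular,
\begin{equation}\label{strong}
\|e\|\lesssim d^{1/2}.
\end{equation}

For $F\in H^1(\Omega)$, let $V=F+\cA(I-\T\cA)^{-1}\T F$. Then $(I-\cA\T)V=F$, and $\|V\|_{H^1}\lesssim\|F\|_{H^1}$ by Lemma \ref{lem:reg}. Since $(I-\T\cA)e=g+S\cA e$, symmetry and Lemma \ref{lem:lattice} give
\begin{equation}\label{weak}
|(e,F)|=|(g,V)+(\cA e,SV)|\lesssim d\,\|F\|_{H^1}.
\end{equation}

Now fix $(x,t)$ with $\dist(x,\Omega)\ge\rho$, and let $w(y)=\Psi(x-y,t)$. This real function and its gradient are uniformly bounded on $\Omega$. By \eqref{discLS},
\[
\sum_i\sigma_iw(z_i)=\frac{k\varepsilon_m}{2\pi}\int_\Omega w\,\overline{E_d}\cdot HE_d+O(d),
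\qquad\text{while}\qquad
W(x,t)=\frac{k\varepsilon_m}{2\pi}\int_\Omega w\,\overline{E_f}\cdot HE_f .
\]
The two integrals differ by
\[
2\Re\big(e,\,wH\overline{E_f}\big)+\int_\Omega w\,\bar e\cdot He,
\]
which is $O(d)$ by \eqref{weak} and \eqref{strong}. Finally, we apply \eqref{both} with $n=0$. Here $M\delta^{3-h}\lesssim1$ and $\delta+\epsilon_0\lesssim\delta^{h/3}\le\delta^{1-h/3}\sim d$. Hence $u(x,t)-W(x,t)=O(d)$.\qed

\section{Counterexamples to the Original Statements}\label{sec:counter}

Theorem 1.1 of \cite{CMS} asserts that
\begin{equation}\label{old1}
u^{sc}(x,t)=-\sum_ib_i\int_0^t\Phi(x-z_i,t-\tau)\sigma^{(i)}(\tau)\,d\tau+O(M\delta^{4-h}),
\end{equation}
where $b_i=(\gamma_p-\gamma_m)|D_i|/\kappa_m\sim\delta^{3-\beta}$ and
\begin{equation}\label{old2}
\sigma^{(i)}(t)+\sum_{j\ne i}b_j\int_0^t\Phi(z_i-z_j,t-\tau)\,\partial_\tau\sigma^{(j)}(\tau)\,d\tau=g_if(t).
\end{equation}
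Here $g_i$ is $\delta^{\beta-h}$ times a nonnegative quadratic form in the Foldy--Lax field. The form is built from the quasi-static resonant modes, and is positive definite for a ball. In the proof given there, $u^{sc}$ is $u$ itself.

In the examples, $\varepsilon_m=1$, the particles are identical balls, $\frac95<h<2$, $\gamma_p=\bar\gamma\delta^{-\beta}$, and $f(t)=t^7$ on $[0,T]$. As in \cite{CMS}, we use the Drude law
\[
\varepsilon_p=\varepsilon_\infty\Big(\varepsilon_0-\frac{k_p^2}{k^2+i\zeta k}\Big),\qquad k=k_*+\delta^h,\qquad\zeta=\delta^h,
\]
where $k_*$ is the frequency at which the undamped permittivity equals $-2$. Then, for some $a_0>0$,
\begin{equation}\label{a}
a:=\eta^{-1}+\tfrac13=-a_0(2+i)\delta^h+O(\delta^{2h}).
\end{equation}

\subsection{The Sign}

Take $M=1$. Then $\sigma^{(1)}=g_1f$, so the right-hand side of \eqref{old1} is negative and of exact order $\delta^{3-h}$. But $u\ge0$, by \eqref{duhamel} and (F2).

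One might instead read $u^{sc}$ as $u$ minus the solution with the same source and the background coefficients. Proposition \ref{prop:heat} applies to both solutions, so this difference is $O(\delta^{4-h})$. Thus \eqref{old1} fails under this reading too.

\subsection{The Quasi-static Polarization Matrix}

Take $M=1$, $\beta\ge1$, $z_1=0$, and a real unit vector $v=\Ein(0)$. In the ball $D$ we have $\T_0v=-v/3$. Let $\T'=\T-\T_0$. By \eqref{kernel},
\[
\|\T'\|_{L^2(D)\to L^2(D)}\lesssim\delta^2,\qquad (\T'v,v)=|D|\big(a_1\delta^2+O(\delta^3)\big),\qquad a_1>0 .
\]
This is the familiar retardation shift of the resonance \cite{MW}. Applying the resolvent identity twice, we get
\[
v\cdot\cP_Dv=\frac{|D|}a+\frac{(\T'v,v)+(R_1\T'v,\T'v)}{a^2}
=|D|\Big(\frac1a+\frac{a_1\delta^2}{a^2}+o(\delta^{2-2h})\Big).
\]
By \eqref{a}, there are $C_0,C_1>0$ such that
\[
\sigma_1=\delta^{3-h}\big(C_0-C_1\delta^{2-h}+o(\delta^{2-h})\big).
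\]
Theorem \ref{th1} with $d=1$ gives $u=\sigma_1\Psi+O(\delta^{4-h})$. The leading term of \eqref{old1} has the form $\delta^{3-h}(C+O(\delta))\Psi$. Since $\delta^{2-h}\gg\delta$, no choice of the constant $C$, of either sign, gives the remainder $O(\delta^{4-h})$.

\subsection{The Volterra Coupling}\label{sec:volterra}

Suppose that the two defects above are repaired. That is, take $g_i=\sigma_i$ in \eqref{old2}, and approximate $u$ by $c_m^{-1}\sum_i\Phi(x-z_i,\cdot)*\sigma^{(i)}$, where $*$ is convolution in time. After an integration by parts, \eqref{old2} reads
\[
(I+\mathcal K)\big(\sigma^{(i)}\big)_i=(\sigma_if)_i,\qquad \mathcal K_{ij}=b_j\,\partial_t\Phi(z_i-z_j,\cdot)*{}\quad(i\ne j).
\]
We have $\|\Phi(z,\cdot)\|_{L^1}\lesssim|z|^{-1}$ and $\|\partial_t\Phi(z,\cdot)\|_{L^1}\lesssim|z|^{-3}$. With $b=\max_jb_j$, it follows that, in $\ell^1(L^1(0,T))$,
\[
\|\mathcal K\|\lesssim bd^{-3}\log(2/d),\qquad
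\|\mathcal K(\sigma_if)_i\|\lesssim bd^{-3}\|f'\|_{L^1}\,M\delta^{3-h}.
\]
If $bd^{-3}\lesssim\delta$, a Neumann series shows that the coupling changes the temperature by $O(M\delta^{4-h})$. This holds for any cluster satisfying \eqref{regime} and any $f\in C^1$ with $f(0)=0$. In that range, Theorem \ref{th1} remains true with the Volterra system included.

Outside that range it can fail. Take two balls at fixed positions and $2<\beta<3$. Then $b\to0$, so the smallness conditions of \cite{CMS} hold, and $\sigma_1\sim\sigma_2\sim\delta^{3-h}$. For $\{i,j\}=\{1,2\}$,
\[
\sigma^{(i)}=\sigma_if-b\,\sigma_j\,\Phi(z_i-z_j,\cdot)*f'+O(b^2\delta^{3-h})\quad\text{in }L^1(0,T).
\]
The second term is negative. It changes the temperature by an amount of exact order $\delta^{6-h-\beta}\gg\delta^{4-h}$, which is incompatible with \eqref{exp1}.

\subsection{The Additional Heat Capacity}

Take $\beta=h$ and a cubic lattice with $d^3=\delta^{3-h}$. Fix $B$ and $\bar\gamma$ small enough for the smallness conditions of \cite{CMS} to hold. Theorem 1.2 of \cite{CMS} then implies that $u\to W_{\bar b}$ outside $\overline\Omega$, where
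\[
\big((\kappa_m+\bar b\chi_\Omega)\partial_t-\Delta\big)W_{\bar b}=\chi_\Omega F(x)f(t),\qquad W_{\bar b}(\cdot,0)=0,\qquad \bar b=\frac{\bar\gamma|B|}{\kappa_m}.
\]
The function $F$ is a positive multiple of the intensity of the effective field of \cite{CMS}, so $F\ge0$ and $F\not\equiv0$. It does not depend on $\bar\gamma$, which cancels in the product $\bar a\bar b$ of the constants used there.

Choose two values of $\bar\gamma$, giving $\bar b_1<\bar b_2$. The source $q$ is the same in both cases and is bounded in $L^1$. By Proposition \ref{prop:heat}, the two true temperatures differ by $O(\delta)$ outside $\overline\Omega$. Hence $V=W_{\bar b_1}-W_{\bar b_2}$ would vanish outside $\overline\Omega$ for $0<t<T$. It would then solve the constant-coefficient equation
\[
\big((\kappa_m+\bar b_1)\partial_t-\Delta\big)V=(\bar b_2-\bar b_1)\chi_\Omega\,\partial_tW_{\bar b_2}\quad\text{in }\R^3\times(0,T).
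\]
The right-hand side is nonnegative by (F2), because $f(0)=0$ and $f'\ge0$. It is not identically zero, because $F\not\equiv0$. So $V$ is a Gaussian potential of a nonzero nonnegative function, and is positive everywhere for $t$ close to $T$. This contradiction shows that the continuous model of \cite{CMS} does not, in general, give the limit of $u$.

\end{document}
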